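\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,indentfirst,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\RE}[2]{\mathcal{R}\left({#1}\,||\,{#2}\right)}

\begin{document}

\title{Sensitivity Bounds for Rare Events based on a Tangent Line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dupuis, Katsoulakis, Pantazis and Rey-Bellet showed that the cumulant generating function of the score controls the logarithmic sensitivity of every event of probability at least $e^{-M}$. They also identified their bounds as means of the score under exponential tilts of relative entropy $M$. Their proof takes a limit of R\'enyi divergence bounds and then analyzes a minimization problem case by case. We obtain the whole theorem by integrating $e^t\ge 1+t$ against two weights. The indicator of the event gives both bounds. An exponential weight gives the value of the minimum and the uniqueness of the tilt. No variational formula is used, and the only assumption is the likelihood ratio formula for the sensitivity.
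\end{abstract}

\section{Introduction and Main Result}\label{sec:intro}

The probability of ruin, of an overflow or of a structural failure is usually computed in a model whose parameters are only approximately known. Its derivatives in those parameters can be simulated \cite{AG}, but an efficient sampler has to be adapted to the event. Dupuis, Katsoulakis, Pantazis and Rey-Bellet \cite{DKPR} found bounds on these derivatives that depend on the event only through its probability. They built on the R\'enyi divergence inequalities of Atar, Chowdhary and Dupuis \cite{ACD}, which have since been developed for distributional robustness \cite{BDKRW} and for queueing models \cite{ABDW}.

In this paper we give a short proof of the main result of \cite{DKPR}. We recall the setting and the statement, and then compare the proof with earlier arguments.

\medskip
\noindent
{\bf Sensitivity indices and the likelihood ratio formula.}
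Let $P^\theta$, $\theta\in\mathbb{R}^K$, be probability measures with densities $p^\theta$ relative to a common measure. The score is $W^\theta=\nabla_\theta\log p^\theta$, set to zero where $p^\theta=0$. Fix $\theta$ and a direction $v$. Our only assumption is that $v^TW^\theta$ is $P^\theta$-integrable and that one may differentiate under the integral sign, so that
\begin{equation}\label{eq:LR}
S_v^\theta(A):=\lim_{\epsilon\downarrow0}\frac{\log P^{\theta+\epsilon v}(A)-\log P^\theta(A)}{\epsilon}
=\frac{\E_{P^\theta}[\chi_A\,v^TW^\theta]}{P^\theta(A)}
\end{equation}
whenever $P^\theta(A)>0$. Here $\chi_A$ is the indicator of $A$. Formula \eqref{eq:LR} belongs to the standing assumptions of \cite[Section 4]{DKPR}. The theorems there also impose an exponential moment condition on the first two derivatives of $\log p^\theta$, which we do not need.

\medskip
\noindent
{\bf Information-based indices.}
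Define
\begin{equation}\label{eq:index}
H_v^\theta(\alpha)=\log\E_{P^\theta}\big[e^{\alpha v^TW^\theta}\big],
\qquad
\I^\theta_{v,\pm}(M)=\pm\inf_{\alpha>0}\frac{H_v^\theta(\pm\alpha)+M}{\alpha}\,,
\end{equation}
with infinite values allowed. If $H^\theta_v(\alpha)<\infty$, let $dP^\theta_\alpha=e^{\alpha v^TW^\theta-H^\theta_v(\alpha)}dP^\theta$. We write $\RE{Q}{P}=\E_Q[\log(dQ/dP)]$ for relative entropy.

\medskip
\noindent
{\bf\em Main result} \cite[Section 1 and Theorems 12, 13]{DKPR}.
{\em Let $0<M<\infty$. Every event with $P^\theta(A)\ge e^{-M}$ satisfies
\[
\I^\theta_{v,-}(M)\le S^\theta_v(A)\le\I^\theta_{v,+}(M)\,.
\]
If $M$ is below the threshold $M_\pm$ of \eqref{eq:thresholds}, then the equation $\RE{P^\theta_{\pm\alpha_\pm}}{P^\theta}=M$ determines $\alpha_\pm>0$, and
\[
\I^\theta_{v,\pm}(M)=(H^\theta_v)'(\pm\alpha_\pm)=\E_{P^\theta_{\pm\alpha_\pm}}\big[v^TW^\theta\big]\,.
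\]
}

The thresholds are the same as in \cite{DKPR}, and they cannot be omitted; see Remark \ref{rem:thresholds} and Section \ref{sec:examples}.

\medskip
\noindent
{\bf Earlier arguments.}
The proof in \cite{DKPR} has four stages. It quotes the variational formula of \cite{ACD}. It passes from bounded functions to indicators, to compare $Q(A)$ with $P(A)$. It takes $Q=P^{\theta+\epsilon v}$ and lets the order of the divergence grow like $1/\epsilon$. Finally it solves the minimization in \eqref{eq:index}, using strict convexity, the derivative of the quotient, and three cases for the behavior of $H^\theta_v$ at the end of its domain.

The shortest alternative that we can assemble from the literature starts from \eqref{eq:LR}. It applies the bounds of \cite{CD,DKPP}, in the form given in \cite[Section II]{GKRW}, to $P^\theta$ conditioned on $A$. This replaces the first three stages by the Gibbs variational principle for unbounded functions, and leaves the minimization as a separate problem. The resulting bound on a conditional mean is known in risk theory: entropic value-at-risk dominates conditional value-at-risk (Ahmadi-Javid \cite{AJ}). The optimal tilt, and the reading of the optimal value as the slope of a tangent, are also known; see Breuer and Csisz\'ar \cite{BC}.

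\medskip
\noindent
{\bf One inequality and two weights.}
We claim none of these facts as new, and integrating a tangent line is the classical proof of Jensen's inequality. Our contribution is to arrange the proof so that this one step does all the work. Once the score is centered at $S^\theta_v(A)$, an event of probability $e^{-M}$ enters only as a weight of mass $e^{-M}$ against which the centered score integrates to zero. A tilt of relative entropy $M$ supplies a second weight with the same two properties, and for that weight the inequality is attained. The computation that proves the bounds therefore also solves the minimization. Neither variational principle is needed, the quotient in \eqref{eq:index} is never differentiated, and there is no case analysis.

Section \ref{sec:prelim} fixes notation and rewrites \eqref{eq:index}. Section \ref{sec:proof} contains the proof, and Section \ref{sec:examples} gives two examples. Appendix \ref{app} shows that the moment condition of \cite{DKPR} implies \eqref{eq:LR}, for readers who prefer to assume only that condition.

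\section{Mathematical Preliminaries}\label{sec:prelim}

From now on we drop $\theta$ and $v$ from the notation, and write $g=v^TW^\theta$ and $\E=\E_P$.

\subsection{The tilted measures}

Let $d_-\le0\le d_+$ be the endpoints of the interval $\{H<\infty\}$, and put $J=(d_-,d_+)\cup\{0\}$. For $0\le\alpha\le a<b<d_+$ we have
\[
(1+|g|)e^{\alpha g}\le 1+|g|+C_{a,b}\,e^{bg}\in L^1(P)\,,
\]
and likewise for negative $\alpha$. By dominated convergence, $H(\alpha)$ and $\E_{P_\alpha}[g]$ are continuous on $J$, and $H'(\alpha)=\E_{P_\alpha}[g]$. (The derivative at $0$ is one-sided if $0$ is an endpoint of $J$.) Hence
\begin{equation}\label{eq:r}
r(\alpha):=\RE{P_\alpha}{P}=\alpha\,\E_{P_\alpha}[g]-H(\alpha)
\end{equation}
is continuous on $J$, with $r(0)=0$. The thresholds are
\begin{equation}\label{eq:thresholds}
M_\pm=\sup\{r(\alpha):\alpha\in J,\ \pm\alpha\ge0\}\,.
\end{equation}

\subsection{The optimization problem}

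By \eqref{eq:index}, a real number $s$ lies between $\I_-(M)$ and $\I_+(M)$ exactly when $\alpha s\le H(\alpha)+M$ for all real $\alpha$. Taking exponentials,
\begin{equation}\label{eq:equiv}
\I_-(M)\le s\le\I_+(M)
\quad\Longleftrightarrow\quad
\E\big[e^{\alpha(g-s)}\big]\ge e^{-M}\ \text{ for all }\alpha\in\mathbb{R}\,.
\end{equation}

\section{Sensitivity Indices for Rare Events}\label{sec:proof}

\begin{theorem}[Sensitivity bounds and their representation]\label{thm:main}
Assume that $g$ is integrable and that \eqref{eq:LR} holds.

\smallskip\noindent
(a) If $0\le M<\infty$ and $P(A)\ge e^{-M}$, then $\I_-(M)\le S(A)\le\I_+(M)$.

\smallskip\noindent
(b) Fix either sign and let $0<M<M_\pm$. There is exactly one $\alpha_\pm\in(0,\pm d_\pm)$ with $\RE{P_{\pm\alpha_\pm}}{P}=M$. It is the unique minimizer in \eqref{eq:index}, and
\[
\I_\pm(M)=H'(\pm\alpha_\pm)=\E_{P_{\pm\alpha_\pm}}[g]\,.
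\]
\end{theorem}

\begin{proof}
(a) Put $s=S(A)$. Then $\E[\chi_A(g-s)]=0$ by \eqref{eq:LR}. Since $e^t\ge0$ and $e^t\ge1+t$, for every real $\alpha$
\begin{equation}\label{eq:first}
\E\big[e^{\alpha(g-s)}\big]\ \ge\ \E\big[\chi_A\,\big(1+\alpha(g-s)\big)\big]\ =\ P(A)\ \ge\ e^{-M}.
\end{equation}
By \eqref{eq:equiv}, this gives both bounds.

\medskip\noindent
(b) The intermediate value theorem gives $\beta\in J$ of the chosen sign with $r(\beta)=M$. Take any such $\beta$, and put $s=\E_{P_\beta}[g]=H'(\beta)$ and $w=e^{\beta(g-s)}$. By \eqref{eq:r}, $w=e^{-M}\,dP_\beta/dP$, so $\E[w]=e^{-M}$ and $\E[w(g-s)]=0$. Hence for every real $\alpha$
\begin{equation}\label{eq:second}
\E\big[e^{\alpha(g-s)}\big]\ \ge\ \E\big[w\,\big(1+(\alpha-\beta)(g-s)\big)\big]\ =\ e^{-M}.
\end{equation}
Equality holds at $\alpha=\beta$. It holds nowhere else, because $e^t>1+t$ for $t\ne0$, and $g=s$ a.s.\ would force $M=0$. Taking logarithms,
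\[
\frac{H(\pm\alpha)+M}{\alpha}\ \ge\ \pm s\quad\text{for all }\alpha>0,\quad\text{with equality exactly at }\alpha=|\beta|\,.
\]
Thus $\I_\pm(M)=s$, and $|\beta|$ is the only minimizer. In particular $\beta$ is unique.
\end{proof}

This proves the main result. The following remarks recover some related statements of \cite{DKPR} from the same computation.

\begin{remark}[The thresholds]\label{rem:thresholds}
Suppose that $g$ is not a.s.\ constant and $d_\pm\ne0$. Inequality \eqref{eq:second} and its equality case hold for every $\beta\in J$, with $r(\beta)$ in place of $M$. Taking $\alpha=0$ gives $r(\beta)>0$ for $\beta\ne0$, so $M_\pm>0$. By (b), the continuous function $\alpha\mapsto r(\pm\alpha)$ is injective on $[0,\pm d_\pm)$, hence strictly increasing. Therefore $M_\pm=\lim_{\beta\to d_\pm}r(\beta)$, which is the definition in \cite[Proposition 3]{DKPR}. The representation in (b) extends to $M=0$ with $\alpha_\pm=0$, since the case $\beta=0$ reads $H(\alpha)\ge\alpha H'(0)$.
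\end{remark}

\begin{remark}[Beyond the thresholds]\label{rem:beyond}
Suppose that $d_+=\infty$, as under the moment condition of \cite{DKPR}. Let $g_+=\operatorname{ess\,sup}g\le\infty$ and $q=P(g=g_+)$. Then (compare \cite{BC,DKPR})
\[
M_+=-\log q\,,\qquad \I_+(M)=g_+\quad\text{for }M_+\le M<\infty\,.
\]
Indeed, $\E[e^{\alpha(g-s)}]\ge q$ for $\alpha\ge0$ and real $s\le g_+$. The choice $s=H'(\alpha)$ gives $e^{-M_+}\ge q$. Conversely, $r\ge0$ gives $g_+\ge H'(\beta)\ge H(\beta)/\beta\to g_+$ as $\beta\to\infty$. Letting $\beta\to\infty$ and then $\alpha\to\infty$ in \eqref{eq:second}, with $M=r(\beta)$, yields $q\ge e^{-M_+}$. For $M\ge M_+$ the choice $s=g_+$ gives $\I_+(M)\ge g_+$, and $H(\alpha)\le\alpha g_+$ gives the reverse inequality. If $d_-=-\infty$, the same applies to $-g$.
\end{remark}

\begin{remark}[Finite perturbations]
The R\'enyi bounds that we bypassed follow from another tangent line: $y^\alpha\ge1+\alpha(y-1)$ for $y>0$ and $\alpha\notin(0,1)$. Let $P$ and $Q$ be mutually absolutely continuous, $P(A)>0$, $L=dQ/dP$ and $c=Q(A)/P(A)$. As in \eqref{eq:first},
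\[
\E\big[(L/c)^\alpha\big]\ge\E\big[\chi_A\big(1+\alpha(L/c-1)\big)\big]=P(A)\,,
\]
that is, $\alpha\log c\le\log\E[L^\alpha]-\log P(A)$. The ranges $\alpha>1$ and $\alpha<0$ are the two bounds of \cite[Theorem 8(b)]{DKPR}. They are instances of H\"older's inequality; see also \cite{ACD}.
\end{remark}

\section{Examples}\label{sec:examples}

Both examples are exponential families in the natural parameter, with $v=1$. Then $P^{\theta+\epsilon}=P_\epsilon$, so \eqref{eq:LR} follows from the domination in Section \ref{sec:prelim}.

\medskip
\noindent
{\bf Bernoulli distribution.}
If the success probability is $p\in(0,1)$, then $g(x)=x-p$, and Remark \ref{rem:beyond} gives $M_+=-\log p$. For $A=\{1\}$ and $M=-\log p$ we have $S(A)=1-p=\I_+(M)$, so the bound in (a) is attained. No positive tilt has relative entropy $M$, so the restriction in (b) is necessary.

\medskip
\noindent
{\bf Normal distribution.}
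Take $\mathcal{N}(0,\sigma^2)$ with $\theta=-\sigma^{-2}$, so that $g(x)=(x^2-\sigma^2)/2$. Here $d_+=\sigma^{-2}$ is finite, and the moment condition of \cite[Theorem 12]{DKPR} fails. Theorem \ref{thm:main} still applies. With $u=(1-\alpha\sigma^2)^{-1}$ we have $P_\alpha=\mathcal{N}(0,u\sigma^2)$ and $r(\alpha)=(u-1-\log u)/2$. Thus $M_\pm=\infty$ and $\I_\pm(M)=\sigma^2(u_\pm-1)/2$, where $u_-<1<u_+$ solve $u-1-\log u=2M$.

\appendix
\section{Appendix: The likelihood ratio formula}\label{app}

In addition to \eqref{eq:LR}, Theorems 12 and 13 of \cite{DKPR} assume that the densities are $\mathcal{C}^2$ in the parameter and that for every $\alpha_0>0$ there is $\delta>0$ with
\begin{equation}\label{eq:moment}
\E\big[e^{\alpha_0(g+D)}\big]<\infty\,,\qquad
D=\frac{\delta}{2}\sup_{|\theta'-\theta|<\delta}\big|v^T\nabla^2_\theta\log p^{\theta'}\,v\big|\,.
\end{equation}
The definition of $D$ presupposes that $p^{\theta'}(x)>0$ on this ball for $P$-almost every $x$.

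\begin{proposition}
If the densities are $\mathcal{C}^2$ in the parameter and \eqref{eq:moment} holds for $\alpha_0=1$, then $g$ is integrable and \eqref{eq:LR} holds.
\end{proposition}

\begin{proof}
Let $L_\epsilon=p^{\theta+\epsilon v}/p^\theta$, so that $\E[L_\epsilon]\le1$. Fix $0<\tau\le\min\{1,\delta/2\}$ with $\tau|v|<\delta$. Taylor's theorem gives, $P$-a.s.,
\begin{equation}\label{eq:taylor}
|\log L_\epsilon-\epsilon g|\le\epsilon^2D/\delta\le|\epsilon|D/2\qquad(|\epsilon|\le\tau)\,.
\end{equation}
Taking $\epsilon=-\tau$ gives $-g-D/2\le L_{-\tau}/\tau$, and also $g+D\le e^{g+D}$. The sum of these inequalities shows that $D$ is integrable, and then they show that $g$ is integrable. Next, for $\epsilon$ of either sign,
\[
\epsilon\,\E[g]-\epsilon^2\,\E[D]/\delta\le\E[\log L_\epsilon]\le\E[L_\epsilon]-1\le0\,,
\]
so $\E[g]=0$. For $0<\epsilon\le\tau$, \eqref{eq:taylor} and the convexity of the exponential give
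\[
g-D\le\frac{L_\epsilon-1}{\epsilon}\le\frac{e^{\epsilon(g+D)}-1}{\epsilon}\le e^{g+D}-1\,.
\]
By dominated convergence, $\E[\chi_AL_\epsilon]=P(A)+\epsilon\,\E[\chi_Ag]+o(\epsilon)$ for every event $A$. Finally, $P^{\theta+\epsilon v}(A)$ differs from $\E[\chi_AL_\epsilon]$ by at most
\[
P^{\theta+\epsilon v}(p^\theta=0)=1-\E[L_\epsilon]=-\epsilon\,\E[g]+o(\epsilon)=o(\epsilon)\,.
\]
Taking logarithms proves \eqref{eq:LR}.
\end{proof}

If \eqref{eq:moment} also holds in the direction $-v$, the proposition shows that the limit in \eqref{eq:LR} is two-sided.

\end{document}
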